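# A short proof of Rösler's theorems on computing spectra in one limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler proved that the spectrum can be computed in one limit for three classes: selfadjoint operators with convex extended essential spectrum, certain relatively compact perturbations of these, and Schrödinger operators with compactly supported complex potentials. We derive all three theorems from one elementary inequality and textbook spectral theory. The proof removes a hypothesis from the second theorem. It extends the third to all continuous potentials vanishing at infinity, with no a priori bounds.

## 1. The theorem

Let $\mathcal H$ be a separable complex Hilbert space. Let $L_1\subset L_2\subset\cdots$ be nonzero finite-dimensional subspaces, each with a given orthonormal basis, whose union $D$ is dense. Write $P_n$ for the orthogonal projection onto $L_n$. For an operator $S$ defined on $D$, put $S_n=P_nS|_{L_n}$.

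For selfadjoint $T$, all the usual definitions of the essential spectrum $\sigma_e(T)$ agree. The extended essential spectrum $\widehat\sigma_e(T)$ is obtained by adjoining $+\infty$ if $T$ is unbounded above and $-\infty$ if $T$ is unbounded below. Call $T$ *admissible* if it is selfadjoint, $D$ is a core for it, and $\widehat\sigma_e(T)$ is convex in $[-\infty,\infty]$.

As in [R], following [H, BCHNS], a spectral problem has *solvability complexity index* $\mathrm{SCI}=1$ if there is one sequence of algorithms whose outputs converge to the spectrum for every operator in the class. Each algorithm reads finitely many data and performs finitely many arithmetic operations and comparisons on their real and imaginary parts. Convergence is in the Attouch–Wets metric
$$
d_{\rm AW}(Y,Z)=\sum_{k\ge1}2^{-k}\min\Big\{1,\ \sup_{|w|<k}\big|\operatorname{dist}(w,Y)-\operatorname{dist}(w,Z)\big|\Big\}.
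$$
Distance functions are 1-Lipschitz, so their pointwise convergence is locally uniform. Thus, for nonempty closed $Z$, we have $Y_n\to Z$ as soon as
$$
\operatorname{dist}(w,Y_n)\to\operatorname{dist}(w,Z)\qquad\text{for every }w\in\mathbb C. \tag{1}
$$

**Theorem.** *The spectral problem has $\mathrm{SCI}=1$ for each of the following classes.*

**(A)** *Admissible operators $T$, given the entries of the matrices $T_n$.*

**(B)** *Operators $H=T+V$, given the entries of $T_n$ and $V_n$. Here $T$ is admissible and semibounded with $\sigma(T)=\sigma_e(T)$, and $V$ is bounded and $T$-compact, meaning that $V(T+i)^{-1}$ is compact.*

**(C)** *Operators $-\Delta+V$ on $L^2(\mathbb R^d)$, given point values of $V$. Here $V:\mathbb R^d\to\mathbb C$ is continuous and tends to $0$ at infinity.*

### Previous results and proofs

Part (A) is [R, Theorem 2.1]. Part (B) is [R, Theorem 3.1] without its assumption that $V^*$ is also $T$-compact. Part (C) contains [R, Theorem 4.2], where the potentials have support in a fixed compact set and obey a fixed $C^1$ bound. Numbering and comparisons refer to the arXiv version of [R]. The journal version also treats decaying potentials, to my recollection with a prescribed gradient bound and decay rate.

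Rösler's proof establishes strong resolvent convergence. It then applies Bögli's theory of limiting essential spectra and pseudospectra [B], and several theorems of Bögli, Marletta and Tretter on the essential numerical range [BMT]. The Schrödinger case also requires a lengthy core lemma and explicit quadrature estimates.

The shortest alternative I know is assembled from the Galerkin literature:

- For (A), Lewin and Séré [LS, §1] exclude spurious eigenvalues by extracting a weakly null sequence of eigenvectors and reaching a contradiction. One must add spectral inclusion and a compactness argument to obtain (1).
- For (B), Strauss [St, §2] treats the eigenvalues off the essential spectrum by compactness arguments in the form domain.

Neither paper treats point sampling.

### What is new

1. One direct inequality, (4) below, replaces the theory of spectral pollution in both (A) and (B). We use no resolvent convergence, essential numerical ranges, form domains or extraction of subsequences.
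2. In (A) we test against a *reflection*. It has norm one, so no constant is lost and we obtain convergence of the distance functions directly.
3. In (B) we allow matrix errors that tend to zero at any rate. Hence (C) needs no quadrature estimates, and its algorithm needs no bound on the size, smoothness or decay of $V$.

The devices used have classical sources. Correcting a test vector is the idea behind Schatz's duality argument [Sc] and "T-coercivity" (see [Ha]). Testing with a change of sign appears in [LS, §2] for trial spaces that respect a splitting. The minimum principle in Step 3 of Section 4 is used in the same way in [St]. The grid algorithm is Rösler's. No result from these papers is assumed.

## 2. The algorithm and the inequality

For an operator $A$ on $L_n$, let $s(A)=\min_{\|x\|=1}\|Ax\|$. The function $z\mapsto s(A-z)$ is 1-Lipschitz, vanishes on $\sigma(A)$, and equals $\|(A-z)^{-1}\|^{-1}$ elsewhere. For selfadjoint $A$ it equals $\operatorname{dist}(z,\sigma(A))$. Put
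$$
\Gamma_n(A)=\big\{z\in\tfrac1n(\mathbb Z+i\mathbb Z):\ |z|<n,\ \ s(A-z)\le\tfrac1n\big\}.
$$
Rounding to the nearest grid point shows that
$$
\operatorname{dist}(\mu,\Gamma_n(A))\le \tfrac1n\qquad\text{if }\mu\in\sigma(A),\ |\mu|\le n-1. \tag{2}
$$

The set $\Gamma_n(A)$ can be computed in finitely many operations. In any basis $(\varphi_j)$ of $L_n$, let $G_{jk}=\langle\varphi_k,\varphi_j\rangle$ and $B_{jk}=\langle A\varphi_k,\varphi_j\rangle$. Then $s(A-z)>1/n$ exactly when
$$
(B-zG)^*G^{-1}(B-zG)-n^{-2}G
$$
is positive definite, which is decided by the signs of its leading principal minors. Our outputs will be nonempty for large $n$; an empty output may be replaced by $\{0\}$.

Now let $T$ be selfadjoint with core $D$, let $V$ be bounded, and put $H=T+V$. Then $H^*=T+V^*$ on $\operatorname{dom}T$. Let $X$ be the Hilbert space $\operatorname{dom}T$ with norm $(\|u\|^2+\|Tu\|^2)^{1/2}$, and let $Q_n$ be the orthogonal projection of $X$ onto $L_n$. Since $D$ is a core, $Q_n\to I$ strongly in $X$. Unmarked norms refer to $\mathcal H$.

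**Lemma.** *Let $z\in\mathbb C$ and $\delta>0$, and let $C:\mathcal H\to X$ be a compact operator such that*
$$
|\langle (H-z)x,\ x-Cx\rangle|\ge\delta\qquad\text{for all unit vectors }x\in D. \tag{3}
$$
*Then $\liminf_n s(H_n-z)\ge\delta/\|I-C\|$.*

*Proof.* Since $C$ is compact, $\varepsilon_n:=\|(I-Q_n)C\|_{\mathcal H\to X}\to0$. Take a unit vector $x\in L_n$ attaining $s(H_n-z)$. Write $x-Cx=y-r$, where $y=x-Q_nCx\in L_n$ and $r=(I-Q_n)Cx$. Then $\|r\|_X\le\varepsilon_n$, and (3) gives
$$
\begin{aligned}
\delta&\le|\langle (H_n-z)x,y\rangle|+|\langle x,(H-z)^*r\rangle|\\
&\le s(H_n-z)\big(\|I-C\|+\varepsilon_n\big)+(1+\|V\|+|z|)\,\varepsilon_n .
\end{aligned}\tag{4}
$$
Let $n\to\infty$. ∎

## 3. Proof of (A)

We show that $\Gamma_n(T_n)\to\sigma(T)$. Fix $t\in\mathbb R$ and put
$$
\delta=\operatorname{dist}(t,\sigma(T)),\qquad \delta_n=\operatorname{dist}(t,\sigma(T_n))=s(T_n-t).
$$
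Every unit vector $x\in D$ eventually lies in $L_n$, and then $\delta_n\le\|(T-t)x\|$. Since $D$ is a core, the infimum of the right side over such $x$ is $\delta$. Thus $\limsup\delta_n\le\delta$.

For the reverse inequality we may assume $\delta>0$. By convexity, $\widehat\sigma_e(T)$ lies on one side of $t$. On the other side the spectrum is compact and consists of isolated eigenvalues of finite multiplicity. The spectral projection $E$ for that side therefore has finite rank, with range in $\operatorname{dom}T$. The reflection $I-2E$ has norm one, and $(I-2E)(T-t)=\pm|T-t|$. Hence, for unit $x\in D$,
$$
|\langle (T-t)x,\ x-2Ex\rangle|=\langle|T-t|x,x\rangle\ge\delta .
$$
The Lemma with $V=0$ and $C=2E$ gives $\liminf\delta_n\ge\delta$.

So $\delta_n\to\delta$. Since the spectra are real, Pythagoras' theorem gives $\operatorname{dist}(w,\sigma(T_n))\to\operatorname{dist}(w,\sigma(T))$ for all $w\in\mathbb C$.

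Every point of $\Gamma_n(T_n)$ is within $1/n$ of $\sigma(T_n)$. Conversely, an eigenvalue of $T_n$ nearest to a fixed $w$ stays bounded, so (2) applies to it for large $n$. Replacing $\sigma(T_n)$ by $\Gamma_n(T_n)$ therefore eventually changes the distance from $w$ by at most $1/n$. This proves (1). ∎

## 4. Proof of (B)

Let $A_n$ be any operators on $L_n$ with $\|A_n-H_n\|\to0$. We prove that
$$
Y_n:=\Gamma_n(T_n)\cup\Gamma_n(A_n)\longrightarrow\sigma(H). \tag{5}
$$
Part (B) is the case $A_n=T_n+V_n$. Write $s_n(z)=s(A_n-z)$. By hypothesis, $J:=\sigma(T)=\sigma_e(T)$ is a closed interval, possibly a point, with a finite endpoint $a$.

**Step 1. $J\subset\sigma(H)$, and every other point of $\sigma(H)$ is an isolated eigenvalue.**

This is Weyl's theorem, whose proof we recall. For $\lambda\in J$ take unit vectors $u_k\rightharpoonup0$ with $(T-\lambda)u_k\to0$. Then $(T+i)u_k\rightharpoonup0$, so $Vu_k\to0$ and $\lambda\in\sigma(H)$.

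On the connected set $\mathbb C\setminus J$ we have $H-z=(I+K(z))(T-z)$. Here $K(z)=V(T-z)^{-1}$ is compact and analytic, with norm less than one when $|\operatorname{Im}z|>\|V\|$. The analytic Fredholm theorem [RS, Theorem VI.14] says that if such a family $I+K(z)$ is invertible at one point, then it is invertible off a discrete set, on which it has nonzero kernel. This proves the claim.

**Step 2. On each compact subset of $\mathbb C\setminus\sigma(H)$, the functions $s_n$ have a common positive lower bound for large $n$.**

Fix $z\notin\sigma(H)$. Since $z\notin J$, there is $\delta>0$ with
$$
|\tau-z|\ge\delta\big(1+|\tau-a|^{1/2}\big)\qquad\text{for all }\tau\in J.
$$
Choose $R>0$ with $\|V\|\le\delta\sqrt R$, and let $F$ be the spectral projection of $T$ for $[a-R,a+R]$. The operator $VF=V(T+i)^{-1}\,(T+i)F$ is compact, and $(H^*-\bar z)^{-1}$ is bounded from $\mathcal H$ to $X$. Hence
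$$
C=(H^*-\bar z)^{-1}(VF)^*
$$
is compact from $\mathcal H$ to $X$. For $x\in D$ it satisfies $\langle(H-z)x,Cx\rangle=\langle VFx,x\rangle$.

For a unit vector $x\in D$, the number $\tau=\langle Tx,x\rangle$ lies in $J$. Since $T-a$ is semidefinite,
$$
R\,\|(I-F)x\|^2\le\langle|T-a|x,x\rangle=|\tau-a|.
$$
Consequently
$$
|\langle(H-z)x,\ x-Cx\rangle|
=|\tau-z+\langle V(I-F)x,x\rangle|
\ge|\tau-z|-\delta|\tau-a|^{1/2}\ge\delta .
$$
The Lemma and $\|A_n-H_n\|\to0$ give $\liminf s_n(z)>0$. The $s_n$ are 1-Lipschitz, so an eventual positive lower bound holds on a neighbourhood of $z$. Finitely many such neighbourhoods cover the compact set.

**Step 3. If $\lambda\in\sigma(H)\setminus J$, then $\operatorname{dist}(\lambda,\sigma(A_n))\to0$.**

Let $u$ be an eigenvector for $\lambda$. Then $Q_nu\to u$ and $(H-\lambda)Q_nu\to0$, so $s_n(\lambda)\to0$.

Take an arbitrarily small closed disc centred at $\lambda$ whose boundary misses $\sigma(H)$. By Step 2, $s_n\ge c>0$ on the boundary for large $n$. If $A_n$ has no eigenvalue in the disc, then $(A_n-\lambda)^{-1}$ is the mean of $(A_n-z)^{-1}$ over the boundary, and so $s_n(\lambda)\ge c$. Hence the disc contains an eigenvalue of $A_n$ for all large $n$.

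**Conclusion.** Fix $w\in\mathbb C$, and let $\rho=\operatorname{dist}(w,\sigma(H))$ be attained at $\lambda\in\sigma(H)$. We have $\operatorname{dist}(\lambda,Y_n)\to0$, by Section 3 if $\lambda\in J$, and by Step 3 and (2) otherwise. Thus $\limsup\operatorname{dist}(w,Y_n)\le\rho$.

On the other hand, $\operatorname{dist}(w,\Gamma_n(T_n))\to\operatorname{dist}(w,J)\ge\rho$. By Step 2, every closed disc about $w$ of radius less than $\rho$ eventually misses $\Gamma_n(A_n)$. Thus $\liminf\operatorname{dist}(w,Y_n)\ge\rho$, and (5) follows from (1). ∎

## 5. Proof of (C)

Let $T=-\Delta$ on $W^{2,2}(\mathbb R^d)$, so that $\sigma(T)=\sigma_e(T)=[0,\infty)$. The data are point values of $V$, so we are free to choose the spaces $L_n$. Put
$$
b_m(x)=\prod_{j=1}^d\max\{m^2-x_j^2,\,0\}^3,\qquad
L_n=\operatorname{span}\{x^\alpha b_m:\ 1\le m\le n,\ |\alpha|\le n\}.
$$
These are nested spaces of compactly supported $C^2$ functions. The listed functions form a basis $(\varphi_j)$ of $L_n$. Indeed, in a relation $\sum_m p_mb_m=0$ with polynomials $p_m$, restriction to the outermost shell gives $p_n=0$, and so on inwards.

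The union of the $L_n$ is a core. If $u\in C_c^\infty((-m,m)^d)$, then $u/b_m$ is smooth with compact support in that cube. By the Weierstrass theorem, some polynomials $p_k$ converge to $u/b_m$ in $C^2([-m,m]^d)$. Then $p_kb_m\to u$ in $W^{2,2}$, and $C_c^\infty$ is a core for $T$. Thus $T$ is admissible.

Partition $[-n,n)^d$ into cubes $q+[0,1/n)^d$ with $q\in\frac1n\mathbb Z^d$. Let $V^{(n)}$ equal $V(q)$ on each such cube and $0$ elsewhere. Since $V$ is uniformly continuous and vanishes at infinity, $\|V^{(n)}-V\|_\infty\to0$. Each $V^{(n)}$ is $T$-compact by Rellich's theorem, and hence so is $V$. Therefore (5) applies to $H=T+V$ with
$$
A_n=P_n(-\Delta+V^{(n)})|_{L_n}.
$$

Finally,
$$
\langle A_n\varphi_k,\varphi_j\rangle
=-\int\varphi_j\,\Delta\varphi_k+\sum_qV(q)\int_{q+[0,1/n)^d}\varphi_j\varphi_k .
$$
On each cube the integrands are polynomials with integer coefficients. These integrals and the Gram matrix entries are therefore explicit rational numbers independent of $V$. By Section 2, the set $Y_n$ in (5) is computed in finitely many operations from the finitely many samples $V(q)$. ∎

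**Remark.** The limit cannot be omitted when $\dim\mathcal H=\infty$. In (A) and (B), a finite computation on the zero operator reads only entries belonging to some $L_N$. It cannot distinguish zero from a rank-one orthogonal projection that annihilates $L_N$. (In (B), the hypotheses force $T=0$ whenever $H$ is compact.) In (C), finitely many samples cannot distinguish $V=0$ from a deep well placed away from the sample points, which produces negative spectrum.
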